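\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\cF}{\mathscr F}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rT}{\mathrm T}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\title[Tensor products of finitely $C^\infty$-generated algebras]{Nilpotent extensions and tensor products of finitely $C^\infty$-generated algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
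\keywords{Banach algebra of polynomial growth, nilpotent extension, free $C^\infty$-function, finitely $C^\infty$-generated algebra, projective tensor product}

\begin{document}

\begin{abstract}
We give a short proof of Aristov's theorem that finitely $C^\infty$-generated algebras are closed under finite projective tensor products. The original proof depends on a structure theorem for algebras of free $C^\infty$-functions. We replace it by an elementary observation: polynomial growth passes to every nilpotent extension of a Banach algebra, split or not. Consequently, a finite tuple in a Banach algebra admits a free $C^\infty$-calculus exactly when its entries have polynomial growth and generate an algebra with nilpotent commutator ideal. Both conditions are inherited by tensor products.

An appendix, which is not used in this proof, contains a short proof of the structure theorem itself.
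\end{abstract}

\maketitle

\section*{Introduction}

A finitely $C^\infty$-generated algebra is a quotient of the algebra $\cF_k$ of $C^\infty$-functions in $k$ free variables. Aristov defined this class in \cite{Ar24} as a smooth counterpart of Pirkovskii's holomorphically finitely generated algebras \cite{Pi15}. His main result \cite[Theorem~4.10]{Ar24} says that $A_1\ptn\cdots\ptn A_n$ belongs to the class whenever $A_1,\ldots,A_n$ do. We give a simpler proof of this result in full generality (Theorem~\ref{main}).

\subsection*{The earlier proof}
The algebra $\cF_k$ is defined by a universal property with respect to Banach algebras of polynomial growth. Two things have to be shown: that $\cF_k$ is metrizable and that the universal property of $\cF_{k+l}$ applies to $\cF_k\ptn\cF_l$. The second is not formal, because a projective tensor product of Banach algebras of polynomial growth can fail to have polynomial growth \cite[\S\,2]{Ar24}.

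In \cite{Ar24}, which contains the only earlier proof that we know, both points are derived from an explicit description of $\cF_k$. This description was obtained in \cite{ArNew} for $k\le2$ and in \cite[Appendix~A]{Ar24} in general. Its proof uses free generators of the commutant of a free Lie algebra, an ordered functional calculus, representations in path algebras of quivers, and the closedness of $C^\infty$-submodules generated by polynomials \cite{Tou72}. Nuclearity and two auxiliary classes of algebras are then used to pass to tensor products.

\subsection*{Nilpotent extensions}
We need none of these tools, since we describe the homomorphisms from $\cF_k$ to Banach algebras and not the elements of $\cF_k$. Suppose that a Banach algebra $B$ is generated by $k$ elements of polynomial growth and is commutative modulo a closed nilpotent ideal~$I$. The commutative functional calculus gives a homomorphism $C^n(K)\to B/I$, where $K$ is a cube in $\R^k$. The generators lift to the fibre product
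$$
B\times_{B/I}C^n(K),
$$
which is a nilpotent extension of $C^n(K)$. It is shown in \cite[Theorem~2.14]{ArOld} that \emph{split} nilpotent extensions preserve polynomial growth. We remove the splitting hypothesis by a telescoping sum (Lemma~\ref{nilext}). So the universal property of $\cF_k$ applies to the fibre product and yields a homomorphism $\cF_k\to B$. Both points above follow quickly from this.

Lemma~\ref{nilext} and the resulting criterion, Theorem~\ref{crit}(A), appear to be new. The devices used along with them are standard: the telescoping sum is a discrete Duhamel formula, and bounded products are used as in the theory of varieties of Banach algebras \cite{Dix}. The final reduction to a surjection $\cF_{k+l}\to\cF_k\ptn\cF_l$ is taken from \cite{Ar24}.

\subsection*{Contents}
Definitions and quoted results are collected in \S\,\ref{s:prel}. The criterion is proved in \S\,\ref{s:tame} and the tensor product theorem in \S\,\ref{s:tens}. No result of \cite{Ar24} is used. Since the explicit description of $\cF_k$ is of interest in its own right, we give a short proof of it in Appendix~\ref{s:app}.

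\section{Polynomial growth and free $C^\infty$-functions}
\label{s:prel}

Algebras are real, associative and unital, and homomorphisms preserve units. The symbol $\ptn$ denotes the complete projective tensor product. On the complexification $B_\CC$ of a Banach algebra $B$ we use the submultiplicative real norm $\|a+ib\|:=\|a\|+\|b\|$.

\subsection*{Algebras of polynomial growth}
An element $b$ of a Banach algebra has \emph{polynomial growth} if $\|e^{isb}\|$, $s\in\R$, is bounded by a polynomial in $|s|$. The class $\PG$ consists of the Banach algebras in which every element has this property, and $\PGL$ consists of their projective limits. Clearly, $\PG$ is closed under finite products and closed subalgebras. It contains $C^n(K)$ for every compact cube $K\subset\R^k$, since for real $f\in C^n(K)$ the derivatives of $e^{isf}$ of order at most $n$ are $O((1+|s|)^n)$.

We quote two basic facts. The second is the classical calculus defined by Fourier inversion.

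\begin{thm}\label{radical}
\cite[Theorem~2.8 and Proposition~2.9]{ArOld}
If $P\in\PG$, then the Jacobson radical $\Rad P$ is nilpotent and contains all commutators.
\end{thm}

\begin{thm}\label{calc}
\cite[Theorem~3.2]{ArOld}
If $b_1,\ldots,b_k$ are commuting elements of polynomial growth in a Banach algebra $B$, then there is a continuous homomorphism $C^\infty(\R^k)\to B$ that sends each coordinate function $t_j$ to~$b_j$.
\end{thm}

\subsection*{Free $C^\infty$-functions}
Put $F_k:=\R\langle x_1,\ldots,x_k\rangle$ and let $J_k$ be the ideal of $F_k$ generated by all commutators. We endow $F_k$ with the \emph{$\PG$-topology}, which is given by the seminorms
\begin{equation}\label{semin}
a\mapsto\|\phi(a)\|,\qquad\text{where $\phi\colon F_k\to P$ is a homomorphism and $P\in\PG$.}
\end{equation}
This family is directed because $\PG$ is closed under finite products.

The Hausdorff completion of $F_k$ is the algebra $\cF_k$ of \emph{free $C^\infty$-functions}, denoted by $\cF_k^{\,\PG}$ in \cite{Ar24}. In other words, $\cF_k$ is the envelope of $F_k$ with respect to $\PG$; see the construction in \cite[Proposition~1.4]{ArNew}. Thus $\cF_k\in\PGL$, and any $k$ elements of a $\PGL$ algebra are the images of $x_1,\ldots,x_k$ under a unique continuous homomorphism from~$\cF_k$.

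\begin{df}\cite[Definition~4.1]{Ar24}
A \emph{finitely $C^\infty$-generated algebra} is an Arens--Michael algebra topologically isomorphic to $\cF_k/I$ for some $k\in\N$ and some closed ideal~$I$.
\end{df}

\section{Tame homomorphisms}
\label{s:tame}

In this section we determine which homomorphisms from $F_k$ to a Banach algebra extend continuously to $\cF_k$.

\begin{df}
Let $B$ be a Banach algebra, $\theta\colon F_k\to B$ a homomorphism and $b_j:=\theta(x_j)$. For $N\in\N$ we call $\theta$ \emph{$N$-tame} if $\theta(J_k^N)=0$ and
$$
\|b_j\|\le N,\qquad \|\cos sb_j\|,\ \|\sin sb_j\|\le N(1+|s|)^N\qquad(s\in\R,\ j=1,\ldots,k).
$$
We call $\theta$ \emph{tame} if it is $N$-tame for some $N$, that is, if $\theta(J_k)$ is nilpotent and $b_1,\ldots,b_k$ have polynomial growth.
\end{df}

\begin{thm}\label{crit}
Let $k\in\N$.

\emph{(A)}~A homomorphism from $F_k$ to a Banach algebra is continuous in the $\PG$-topology if and only if it is tame.

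\emph{(B)}~$\cF_k$ is a Fr\'echet algebra.
\end{thm}

The proof rests on the following lemma.

\begin{lm}\label{nilext}
Let $I$ be a closed nilpotent ideal of a Banach algebra $B$. If $B/I\in\PG$, then $B\in\PG$.
\end{lm}

\begin{proof}
Assume first that $I^2=0$. Take $b\in B$ and put $u:=e^{ib}$. Since $b+I$ has polynomial growth, there are $C,\alpha\ge0$ and elements $v_m\in u^m+I_\CC$, $m\ge0$, such that $v_0=1$ and $\|v_m\|\le C(1+m)^\alpha$. Then
$$
u^m-v_m=\sum_{j=1}^m u^{m-j}(uv_{j-1}-v_j)=\sum_{j=1}^m v_{m-j}(uv_{j-1}-v_j).
$$
Indeed, the first sum telescopes. The second equality holds because $u^{m-j}-v_{m-j}$ and $uv_{j-1}-v_j$ both belong to $I_\CC$, so that their product is zero. Hence $\|u^m\|=O(m^{2\alpha+1})$. Since $e^{isb}$ is bounded for $s\in[0,1]$ and $\|e^{-isb}\|=\|e^{isb}\|$, it follows that $b$ has polynomial growth.

Now let $I^n=0$ with $n>2$, and let $L$ be the closure of $I^{n-1}$. Then $(I/L)^{n-1}=0$, so $B/L\in\PG$ by induction on $n$. As $L^2=0$, the first case shows that $B\in\PG$.
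\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
(A)~Let $\theta\colon F_k\to B$ be a homomorphism and $b_j:=\theta(x_j)$.

Suppose that $\theta$ is continuous. Then $\|\theta(a)\|\le C\|\phi(a)\|$ for all $a\in F_k$, with some constant $C$ and some $\phi\colon F_k\to P$ as in \eqref{semin}. By Theorem~\ref{radical}, $\phi$ vanishes on a power of $J_k$, and hence so does $\theta$. Applying the inequality to the partial sums of the series for $\cos sx_j$ and $\sin sx_j$, we see that $b_j$ inherits polynomial growth from $\phi(x_j)$. Thus $\theta$ is tame.

Conversely, suppose that $\theta$ is tame. We may assume that its range is dense in~$B$. Then the closure $I$ of $\theta(J_k)$ is a nilpotent ideal and $B/I$ is commutative. Theorem~\ref{calc} gives a continuous homomorphism $C^\infty(\R^k)\to B/I$ with $t_j\mapsto b_j+I$. By continuity, it is bounded with respect to the seminorm $f\mapsto\|f|_K\|_{C^n(K)}$ for some $n$ and some compact cube $K$. So it induces a continuous homomorphism $\psi\colon D\to B/I$, where $D$ is the closure of $\{f|_K: f\in C^\infty(\R^k)\}$ in $C^n(K)$. Note that $D\in\PG$. Consider the closed subalgebra
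$$
P:=\{(b,f)\in B\times D:\ b+I=\psi(f)\}
$$
of $B\times D$. The projection $P\to D$ is surjective and its kernel $I\times\{0\}$ is nilpotent. Hence $P\in\PG$ by Lemma~\ref{nilext}. Now $\theta$ is the composition of the homomorphism $F_k\to P$, $x_j\mapsto(b_j,t_j|_K)$, with the projection $P\to B$. Therefore $\theta$ is continuous.

(B)~Let $S_N$ be the set of seminorms on $F_k$ of the form $\|\theta(\cdot)\|$, where $\theta$ is $N$-tame. For each $p\in S_N$ choose such a homomorphism $\theta_p\colon F_k\to B_p$. The families $(\theta_p(1))_p$ and $(\theta_p(x_j))_p$ are bounded by $N$. So $a\mapsto(\theta_p(a))_p$ maps $F_k$ into the Banach algebra of bounded families in $\prod_p B_p$, with the supremum norm. This homomorphism is $N$-tame because sines and cosines are computed coordinatewise. By Part~(A), the seminorm $p_N:=\sup_{p\in S_N}p$ is continuous. Also by Part~(A), each seminorm in \eqref{semin} lies in some $S_N$ and so is dominated by~$p_N$. Thus the sequence $(p_N)$ determines the $\PG$-topology, and $\cF_k$ is metrizable.
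\end{proof}

\section{Tensor products}
\label{s:tens}

We can now prove the main result.

\begin{thm}\label{main}
Let $A_1,\ldots,A_n$ be finitely $C^\infty$-generated algebras. Then $A_1\ptn\cdots\ptn A_n$ is finitely $C^\infty$-generated.
\end{thm}

\begin{proof}
By induction we may assume that $n=2$. Let $A_1$ be a quotient of $\cF_k$ and $A_2$ a quotient of $\cF_l$.

(1)~Consider the homomorphism $\pi_0\colon F_{k+l}\to F_k\otimes F_l$ given by
$$
x_j\mapsto x_j\otimes1\quad(1\le j\le k),\qquad x_{k+j}\mapsto1\otimes x_j\quad(1\le j\le l).
$$
We claim that it is continuous for the projective topology on $F_k\otimes F_l$.

Let $p$ and $q$ be seminorms of the form \eqref{semin} on $F_k$ and $F_l$, and let $\phi\colon F_k\to B$ and $\phi'\colon F_l\to B'$ be the canonical maps to the corresponding Hausdorff completions. The projective tensor product of $p$ and $q$ is the seminorm $z\mapsto\|(\phi\otimes\phi')(z)\|$, with the norm taken in $B\ptn B'$. So, by Theorem~\ref{crit}(A), it suffices to check that
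$$
\theta:=(\phi\otimes\phi')\pi_0\colon F_{k+l}\to B\ptn B'
$$
is tame. By the same theorem, $\phi$ and $\phi'$ are $N$-tame for some $N$. In particular, the elements $\phi(x_j)\otimes1$ and $1\otimes\phi'(x_j)$ have polynomial growth. Further, $F_k\otimes F_l$ is commutative modulo the ideal $L:=J_k\otimes F_l+F_k\otimes J_l$. Hence
$$
\pi_0(J_{k+l}^{2N})\subset L^{2N}\subset J_k^N\otimes F_l+F_k\otimes J_l^N
$$
and so $\theta(J_{k+l}^{2N})=0$. This proves the claim. Passing to completions, we obtain a continuous homomorphism $\pi\colon\cF_{k+l}\to\cF_k\ptn\cF_l$.

(2)~The universal property gives continuous homomorphisms $\iota\colon\cF_k\to\cF_{k+l}$ and $\iota'\colon\cF_l\to\cF_{k+l}$ with $\iota(x_j)=x_j$ and $\iota'(x_j)=x_{k+j}$. Since the multiplication in $\cF_{k+l}$ is jointly continuous, there is a continuous linear map
$$
\sigma\colon\cF_k\ptn\cF_l\to\cF_{k+l},\qquad a\otimes b\mapsto\iota(a)\iota'(b).
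$$
The map $\pi\sigma$ is the identity on the dense image of $F_k\otimes F_l$, and hence everywhere. So $\pi$ is surjective.

(3)~By Theorem~\ref{crit}(B), $\cF_k$, $\cF_l$, $\cF_{k+l}$, $A_1$ and $A_2$ are Fr\'echet algebras. The projective tensor product of two continuous linear surjections between Fr\'echet spaces is surjective \cite[Proposition~43.9]{Tr67}. Therefore the composition
$$
\cF_{k+l}\xrightarrow{\ \pi\ }\cF_k\ptn\cF_l\longrightarrow A_1\ptn A_2
$$
is a continuous surjective homomorphism of Fr\'echet--Arens--Michael algebras. By the open mapping theorem, it identifies $A_1\ptn A_2$ with a quotient of $\cF_{k+l}$.
\end{proof}

\begin{rem}
The algebra $B\ptn B'$ in Step~(1) is not claimed to be in $\PG$. In general, even the closure of the range of a tame homomorphism need not be in $\PG$: the algebra of real absolutely convergent Fourier series, with generators $\sin$ and $\cos$, is an example \cite[Remark~2.7]{ArOld}. The fibre product shows only that a tame homomorphism \emph{factors through} an algebra in $\PG$, and this is all that is needed.
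\end{rem}

\appendix

\section{The structure theorem}
\label{s:app}

Nothing above depends on this appendix. Here we reprove the description of $\cF_k$ in \cite[Theorems~A.1 and~A.2]{Ar24}. We keep the plan of \cite{ArNew,Ar24}, in which coefficients are read off from corner entries of triangular representations; Step~(1) below is \cite[Theorem~4.4]{ArNew}. The simplification is the explicit left inverse in Lemma~\ref{koszul}, which replaces both the path algebras and the theorem on closed submodules. Evaluation at bidiagonal matrices is a familiar device of free function theory, going back to Taylor \cite{Ta73}.

\subsection*{Notation and statement}
For $k\ge l>j\ge1$ and $\beta\in\Z_+^l$ put
$$
g_{lj\beta}:=(\ad x_1)^{\beta_1}\cdots(\ad x_l)^{\beta_l}[x_l,x_j].
$$
These elements freely generate the commutant of the free Lie algebra on $x_1,\ldots,x_k$ \cite[\S\,2.4.2]{Ba21}. By the PBW theorem, the products $x_1^{\alpha_1}\cdots x_k^{\alpha_k}g_1\cdots g_m$, where $m\ge0$ and each $g_p$ is one of the $g_{lj\beta}$, form a basis of $F_k$. Put
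$$
W:=\bigoplus_{k\ge l>j\ge1}C^\infty(\R^l),\qquad C_m:=C^\infty(\R^k)\ptn W^{\ptn m},\qquad C:=\prod_{m\ge0}C_m.
$$
The space $C$ is denoted by $C^\infty_{\mathfrak f_k}$ in \cite{Ar24}. We identify $g_{lj\beta}$ with the monomial $\mu^\beta$ in the $(l,j)$th summand of $W$, and the product above with $\lambda^\alpha\otimes g_1\otimes\cdots\otimes g_m\in C_m$. Then $F_k$ is a dense subspace of $C$, and each $a\in F_k$ is a finite sum of components $a_m\in F_k\cap C_m$. Let $\rT_p$ denote the algebra of upper triangular real $p\times p$ matrices.

\begin{thm}\label{struct}
Let $k\in\N$.

\emph{(A)}~The identity map of $F_k$ extends to a topological isomorphism $C\cong\cF_k$. In particular, the multiplication of $F_k$ extends continuously to $C$.

\emph{(B)}~$\cF_k$ is isomorphic to a closed subalgebra of a product of algebras of the form $C^\infty(\R^n,\rT_p)$.
\end{thm}

Let $\varepsilon_1,\ldots,\varepsilon_k$ be the standard basis of $\R^k$. Consider the following restriction of the Koszul differential:
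$$
d\colon W\to C^\infty(\R^k,\R^k),\qquad (f_{lj})\mapsto\sum_{l>j}f_{lj}(\mu_1,\ldots,\mu_l)\,(\mu_l\varepsilon_j-\mu_j\varepsilon_l).
$$

\begin{lm}\label{koszul}
The map $d$ has a continuous linear left inverse $h$.
\end{lm}

\begin{proof}
The $j$th component of $d((f_{lj}))$ is $y_j=\sum_{r>j}\mu_rf_{rj}-\sum_{r<j}\mu_rf_{jr}$. Fix $l>j$ and set $\mu_{l+1}=\cdots=\mu_k=0$. The only remaining term of $y_j$ that depends on $\mu_l$ is $\mu_lf_{lj}$. Hence
$$
f_{lj}(\mu_1,\ldots,\mu_l)=\int_0^1(\partial_ly_j)(\mu_1,\ldots,\mu_{l-1},s\mu_l,0,\ldots,0)\,ds.
$$
The right-hand side defines $h$.
\end{proof}

\subsection*{Proof of Theorem~\ref{struct}}
(1)~We show that the topology induced on $F_k$ by $C$ is at least as strong as the $\PG$-topology. We use the ordered calculus \cite[Theorem~3.1]{ArOld}: for any elements $b_1,\ldots,b_n$ of polynomial growth in a Banach algebra, the map $t^\alpha\mapsto b_1^{\alpha_1}\cdots b_n^{\alpha_n}$ extends to a continuous linear map on $C^\infty(\R^n)$.

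Let $\phi\colon F_k\to P$ be as in \eqref{semin} and $b_j:=\phi(x_j)$. The operators $\ad b_j$ on $P$ have polynomial growth because $e^{is\ad b_j}a=e^{isb_j}ae^{-isb_j}$. Applying the calculus to the $b_j$ and to the $\ad b_j$, we obtain continuous linear maps $\psi_0\colon C^\infty(\R^k)\to P$ and $\psi\colon W\to P$ that agree with $\phi$ on polynomials. On $F_k\cap C_m$, the map $\phi$ is the restriction of the continuous linear map
$$
f\otimes w_1\otimes\cdots\otimes w_m\mapsto\psi_0(f)\psi(w_1)\cdots\psi(w_m).
$$
For large $m$ it vanishes there by Theorem~\ref{radical}, since $F_k\cap C_m\subset J_k^m$. So $\phi$ is continuous in the topology induced by $C$.

(2)~Let $m\ge0$ and $\mathbf i=(i_1,\ldots,i_m)\in\{1,\ldots,k\}^m$. Take variables $\lambda,\mu^1,\ldots,\mu^m\in\R^k$ and denote the matrix units by $E_{pq}$, $0\le p,q\le m$. Define a homomorphism $\rho_{\mathbf i}\colon F_k\to C^\infty(\R^{k(m+1)},\rT_{m+1})$ by
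$$
\rho_{\mathbf i}(x_j):=\sum_{p=0}^m(\lambda_j-\mu_j^1-\cdots-\mu_j^p)E_{pp}+\sum_{p:\ i_p=j}E_{p-1,p}.
$$
Let $\tau$ be the weakest topology on $F_k$ that makes all the $\rho_{\mathbf i}$ continuous. Each algebra $C^n(K,\rT_{m+1})$ is a nilpotent extension of $C^n(K)^{m+1}$ and so is in $\PG$. Hence the $\PG$-topology is at least as strong as $\tau$.

(3)~We show that each map $F_k\to C_m$, $a\mapsto a_m$, is $\tau$-continuous. For upper triangular matrices $X$ and $Y$, the commutator $[X,Y]$ has zero diagonal and
$$
[X,Y]_{p-1,p}=(X_{p-1,p-1}-X_{pp})Y_{p-1,p}-(Y_{p-1,p-1}-Y_{pp})X_{p-1,p}.
$$
It follows that for $g=g_{lj\beta}$ the matrix $\rho_{\mathbf i}(g)$ has zero diagonal and its $(p-1,p)$ entry is $(dg)_{i_p}(\mu^p)$. Therefore $\rho_{\mathbf i}(a_n)=0$ for $n>m$, and
\begin{equation}\label{corner}
\rho_{\mathbf i}(x_1^{\alpha_1}\cdots x_k^{\alpha_k}g_1\cdots g_m)=\lambda^\alpha\prod_{p=1}^m(dg_p)_{i_p}(\mu^p)\,E_{0m}.
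\end{equation}
Collecting the $(0,m)$ entries over all $\mathbf i$ of length $m$, we get a $\tau$-continuous linear map
$$
R_m\colon F_k\to C^\infty(\R^{k(m+1)})^{k^m}\cong C^\infty(\R^k)\ptn C^\infty(\R^k,\R^k)^{\ptn m}.
$$
We have $R_m(a_n)=0$ for $n>m$, and $R_m(a_m)=(1\otimes d^{\otimes m})(a_m)$ by \eqref{corner}. So Lemma~\ref{koszul} gives
\begin{equation}\label{recur}
a_m=(1\otimes h^{\otimes m})R_m(a-a_0-\cdots-a_{m-1}).
\end{equation}
Assume inductively that $a\mapsto a_n\in C_n$ is $\tau$-continuous for all $n<m$. By Steps (1) and~(2), these maps are then continuous as maps of $(F_k,\tau)$ into itself. So \eqref{recur} shows that $a\mapsto a_m\in C_m$ is $\tau$-continuous.

Thus the topology induced by $C$, the $\PG$-topology and $\tau$ coincide. Taking completions proves both parts of the theorem.\qed

\end{document}
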